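\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{{\mathbf C}}
\newcommand{\Zb}{{\mathbf Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tO}{\tilde{\mathcal O}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\title{Universality of double affine Hecke algebras at all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the deformations of the double affine Hecke algebra (DAHA) for every irreducible Weyl group, every choice of lattices, and every value of the Hecke parameters. If $q$ is not a root of unity, the DAHA family is the universal formal deformation of each of its members, including those of infinite global dimension. If $q$ is a root of unity, the second Hochschild cohomology is infinite-dimensional and universality fails. This extends a theorem of Grantcharov, which treats type $(C_n^\vee,C_n)$ with trivial Hecke parameters. The proof uses a degeneration of the DAHA that does not depend on the Hecke parameters to show that every infinitesimal deformation is filtered.
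\end{abstract}
\maketitle

\section{Introduction}

Double affine Hecke algebras (DAHAs) were defined by Cherednik \cite{Che} for reduced root systems, and by Sahi \cite{Sa}, building on work of Noumi \cite{No}, in type $(C_n^\vee,C_n)$. They come in families, with a parameter $q$ and one Hecke parameter for each orbit of affine roots. When the Hecke parameters are trivial, the DAHA is the crossed product of a quantum torus with a finite Weyl group. It is natural to ask whether these families can be enlarged.

Oblomkov \cite{Ob} showed that the family of type $(C_1^\vee,C_1)$ is the universal deformation of the crossed product when $q$ is not a root of unity. He also proved universality in this type for formal $q=e^\hbar$ and generic Hecke parameters. Etingof and Oblomkov \cite{EO} computed the Hochschild cohomology of the crossed products of types $A$ and $B$ and pointed to the DAHA as their universal deformation; see also \cite{DE}. Recently, Grantcharov \cite{Gr} computed the Kodaira--Spencer morphism in type $(C_n^\vee,C_n)$ and so proved universality at the crossed product for all $n$.

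In this paper, we settle the question at every point of the parameter space, for all irreducible types and all lattices.

First, in Theorem~\ref{main}, we show that if $q$ is not a root of unity, then the completion of the DAHA family at \emph{any} point is the universal formal deformation of the algebra at that point. No condition is imposed on the Hecke parameters. They may be roots of unity, or be related to $q$ or to one another. The family has to be parametrized by $t^{1/2}-t^{-1/2}$ rather than by $t$, which matters only at $t=-1$ (Corollary~\ref{Sahi}).

Second, the same theorem shows that the condition on $q$ is necessary. At a root of unity, the second Hochschild cohomology is infinite-dimensional for all values of the Hecke parameters.

The argument of \cite{Gr} rests on the decomposition of Hochschild cohomology by conjugacy classes, which is available only for the crossed product. Duality with Hochschild homology is not available in general either, as the DAHA can have infinite global dimension (Remark~\ref{gldim}). We use instead the length filtration. Its associated graded algebra is a twisted nil-Coxeter algebra, which does not depend on the Hecke parameters. The main step is Theorem~\ref{vanishing}: the first and second Hochschild cohomology of this algebra vanish in positive degree. Hence every infinitesimal deformation of the DAHA is filtered. We then classify filtered deformations by the zeros and residues of their intertwiners.

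Passing between filtered deformations and graded Hochschild cohomology is a standard technique; see \cite{BG}. The intertwiners go back to Lusztig \cite{Lu}, and the description of Hecke algebras by zeros and residues to Ginzburg, Kapranov, and Vasserot \cite{GKV}. Our way of following lengths under conjugation by simple reflections is inspired by \cite{GP,HN}. We do not compute the higher Hochschild cohomology, and we do not treat root data with a central torus, such as that of $GL_n$.

\section{The DAHA of an irreducible affine root system}

\subsection{The root system}
Fix a Euclidean space $V$ of dimension $n\ge1$ and a finite reflection group $W_0$ acting irreducibly on $V$. Fix two $W_0$-stable lattices $X,Y\subset V$ of full rank with $(X,Y)\subset\Zb$. The group
\[
W:=\tau(Y)\rtimes W_0,
\]
where $\tau(y)$ is translation by $y$, acts on $V$. It also acts on the space $V\oplus\mathbf R\delta$ of affine functions, with $\tau(y)x=x-(x,y)\delta$. A bar denotes the linear part of an affine map or function, and we put $(a,b):=(\bar a,\bar b)$.

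The reflections in $W$ generate an irreducible affine Weyl group. Fix an alcove $C$, and let $S$ be the set of reflections in its walls. Let $\Omega\subset W$ be the finite stabilizer of $C$, and let $\ell(w)$ be the number of walls separating $C$ from $wC$. Multiplication by a reflection changes the parity of $\ell$.

Let $\Sigma\subset X+\frac12\Zb\delta$ be the set of affine functions that vanish on a wall and whose linear part is primitive in $X$. This is a reduced affine root system. We call a root positive if it is positive on $C$, and write $a_s$ for the simple root of $s\in S$. Thus $\ell(ws)>\ell(w)$ if and only if $wa_s>0$. The vectors $\bar a_s$ span $V$ and satisfy a linear relation with positive coefficients. For $a\in\Sigma$ put $a^\vee=2\bar a/(a,a)$. Then $(X,a^\vee)=m_a\Zb$ with $m_a\in\{1,2\}$, and
\[
\tilde\Sigma:=\Sigma\cup\{2a: m_a=2\}
\]
is a possibly non-reduced affine root system.

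\begin{lemma}\label{lengths}
\begin{enumerate}
\item Let $r$ be the reflection in a positive root $\beta$, and let $s\in S$, $s\ne r$. Then
\[
\bigl(\ell(rs)-\ell(r),\ \ell(srs)-\ell(r)\bigr)=
\begin{cases}(1,2)&\text{if }(\beta,a_s)<0,\\ (1,0)&\text{if }(\beta,a_s)=0,\\ (-1,-2)&\text{if }(\beta,a_s)>0.\end{cases}
\]
In the first case we call $s$ an \emph{ascent} of $r$. Every reflection has an ascent.
\item Let $u\in W$ with $\bar u\ne1$. Then $\ell(v^{-1}uv)$ is unbounded on the set of $v\in W$ with $\ell(uv)=\ell(u)+\ell(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $(\beta,a_s)\le0$, then $ra_s=a_s-(a_s,\beta^\vee)\beta>0$, so $\ell(rs)=\ell(r)+1$. If $(\beta,a_s)=0$, then $srs=r$. If $(\beta,a_s)<0$, then $ra_s\neq a_s$, so $sra_s>0$ and $\ell(srs)=\ell(r)+2$. The third case follows by applying the first to $s\beta$. An ascent exists because of the positive relation among the $\bar a_s$.

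(2) Pick $c\in C$. Every positive root $a$ that is negative on $u^{-1}C$ satisfies $(a,c-u^{-1}c)>0$. The open cone on which all these $\bar a$ are positive is therefore nonempty, and it contains some $y\in Y$ with $\bar uy\ne y$. Let $v=\tau(jy)$ with $j\ge0$. No wall separates $C$ from both $u^{-1}C$ and $vC$, so the lengths of $u$ and $v$ add. Finally, $v^{-1}uv=\tau(j(\bar uy-y))u$.
\end{proof}

\subsection{The double affine Hecke algebra and its PBW basis}
The parameter space $\cP$ consists of pairs $p=(q^{1/2},\underline k)$, where $q^{1/2}\in\Cb^*$ and $\underline k$ is a $W$-invariant function $\tilde\Sigma\to\Cb$. We set $k_{2a}:=k_a$ if $m_a=1$.

Let $\cO=\Cb[X]$, with basis $e^x$, and let $K$ be its fraction field. Put $e^{x+j\delta/2}=q^{j/2}e^x$, and let $W$ act on $\cO$ by $w(e^x)=e^{wx}$. For $a\in\Sigma$ define
\begin{equation}\label{dN}
z_a=e^a,\qquad g_a=1-z_a^{m_a},\qquad d_a=\frac{k_a+k_{2a}z_a}{1-z_a^2},\qquad N_a=1+d_ad_{-a}.
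\end{equation}
We abbreviate the subscript $a_s$ to $s$. Note that $g_ad_a$ is a polynomial in $z_a$ of degree less than $m_a$, and that $d_a+d_{-a}=k_a$. The elements $f-s_a(f)$, $f\in\cO$, generate the ideal $g_a\cO$.

\begin{definition}\label{daha}
The DAHA $H_p$ is generated by $\cO\rtimes\Omega$ and elements $T_s$, $s\in S$. The relations are the braid relations among the $T_s$, together with
\[
T_s^2=k_sT_s+1,\qquad T_sf-s(f)T_s=d_s\,(f-s(f)),\qquad \omega T_s\omega^{-1}=T_{\omega s\omega^{-1}}
\]
for $f\in\cO$ and $\omega\in\Omega$. The same definition applies when the parameters lie in a commutative $\Cb$-algebra.
\end{definition}

For $X=Y=\Zb^n$ and $W_0$ of type $C_n$, this is Sahi's algebra. The values of $\underline k$ are then the numbers $c^{1/2}-c^{-1/2}$ for $c=t_0,u_0,t_n,u_n,t$, with $t$ omitted if $n=1$. Cherednik's algebras arise from other lattices, in some cases after setting certain $k_a$ to zero; compare \cite{St}. The dimension of $\cP$ is $2$ in types $A_n$ ($n\ge2$), $D_n$ and $E_n$, and it is $3$ in types $F_4$ and $G_2$.

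For a reduced expression $w=s_1\cdots s_j\omega$, put $T_w=T_{s_1}\cdots T_{s_j}\omega$. We recall the proof of the PBW theorem, since we need both of its halves.

\begin{thm}\label{PBW}
The elements $e^xT_w$, $x\in X$, $w\in W$, form a basis of $H_p$ over the coefficient ring.
\end{thm}
\begin{proof}
Take as generators the $T_s$, the $\omega\in\Omega$, and the $e^{\pm x_i}$ for a basis $x_i$ of $X$. Finitely many relations then suffice. Call the number of letters $T_s$ in a word its \emph{weight}. Move the $e^{\pm x_i}$ to the left and the $\omega$ to the right, and apply the braid and quadratic relations. This turns a word of weight at most $j$ into a combination of the $e^xT_w$, and it passes only through words of weight at most $j$.

Next write $k_a=t_a^{1/2}-t_a^{-1/2}$. The elements
\begin{equation}\label{DL}
(t_s^{1/2}-d_s)[s]+d_s\in K\rtimes W
\end{equation}
satisfy the quadratic and braid relations. This is the Cherednik--Noumi realization of the affine Hecke algebra, stated for an arbitrary irreducible affine root system in \cite[\S2.2]{St}. The other relations are immediate, so we obtain a homomorphism $H_p\to K\rtimes W$. It sends $T_w$ to a nonzero multiple of $[w]$ plus shorter terms. Taking the parameters to be indeterminates gives linear independence over $\Cb[\cP]$, and base change gives it in general.
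\end{proof}

For $p\in\cP$, the proof also gives $K\otimes_\cO H_p=K\rtimes W$. Let $F_j\subset H_p$ be the span of the $\cO T_w$ with $\ell(w)\le j$. The associated graded algebra is $G=\bigoplus_w\cO\partial_w$, where $\deg\partial_w=\ell(w)$ and
\[
\partial_wf=w(f)\partial_w,\qquad
\partial_v\partial_w=\begin{cases}\partial_{vw}&\text{if }\ell(vw)=\ell(v)+\ell(w),\\0&\text{otherwise.}\end{cases}
\]
It does not depend on $\underline k$.

\section{Deformation theory of the DAHA}

We first fix terminology. Let $A$ be a $\Cb$-algebra, and let $B$ be a complete Noetherian local $\Cb$-algebra with residue field $\Cb$. A \emph{formal deformation} of $A$ over $B$ is a $B$-algebra structure on $A\hat\otimes B$ that reduces to $A$. An \emph{equivalence} is a $B$-algebra isomorphism that reduces to the identity. A formal deformation over $R$ is \emph{universal} if every formal deformation over any $B$ is equivalent to its base change along a unique continuous homomorphism $R\to B$.

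Deformations over $D=\Cb[\ep]/(\ep^2)$ are called \emph{infinitesimal}. They are classified by $HH^2(A)$. We write $M[\ep]$ for $M\otimes D$.

By Theorem~\ref{PBW}, the completion $\hat H_p$ of the DAHA family at $p\in\cP$ is a formal deformation of $H_p$ over the completed local ring $R$ of $\cP$ at $p$. A tangent vector at $p$ is a point $\tilde p\in\cP(D)$, and the Kodaira--Spencer morphism is the linear map
\[
KS:T_p\cP\longrightarrow HH^2(H_p),\qquad \tilde p\longmapsto[H_{\tilde p}].
\]

\subsection{Cohomology of the nil-Coxeter degeneration}
In this subsection $q$ is not a root of unity. For $u\in W$, let $I_u\subset\cO$ be the ideal generated by all $u(f)-f$, and put
\[
E^j(u):=HH^j(\cO,\cO[u]).
\]
Conjugation by $v\in W$ gives isomorphisms $E^j(u)\to E^j(vuv^{-1})$, written $\xi\mapsto v\cdot\xi$. We have $E^j(1)=\wedge^j\Der\cO=\cO\otimes\wedge^jV_\Cb$.

\begin{lemma}\label{E}
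If $u$ has infinite order, then $I_u=\cO$ and $E^j(u)=0$ for all $j$. In general, $E^0(u)=0$ unless $u=1$. If $u$ is neither $1$ nor a reflection, then the zero locus of $I_u$ has codimension at least two, and $E^1(u)=0$.
\end{lemma}
\begin{proof}
The groups $E^j(u)$ are computed by the Koszul complex of the elements $u(e^{x_i})-e^{x_i}$, which generate $I_u$. So they vanish for $j$ less than the height of $I_u$, and for all $j$ if $I_u=\cO$.

If $u=\tau(y)\bar u$ has infinite order, then $(x,y)\ne0$ for some $x\in X$ fixed by $\bar u$. In this case $u(e^x)-e^x=(q^{-(x,y)}-1)e^x$ is a unit. If $u$ has finite order, it fixes a point of $V$, and the zero locus of $I_u$ is empty or has codimension $\operatorname{rk}(\bar u-1)$. This rank is $0$ only for $u=1$, and is $1$ only for reflections.
\end{proof}

\begin{lemma}\label{group}
We have $H^1(W,\cO)=H^2(W,\cO)=0$ and $E^1(1)^W=E^2(1)^W=0$. The space $H^1(W,\Der\cO)$ is one-dimensional, spanned by the derivative in $q$ of the action of $W$ on $\cO$.
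\end{lemma}
\begin{proof}
For $x\ne0$, the lattice $Y$ acts on $\Cb e^x$ by a nontrivial character. Hence, for a $W_0$-module $M$,
\[
H^i(W,\cO\otimes M)=H^i(W,M)=(\wedge^iV_\Cb^*\otimes M)^{W_0}.
\]
The representation $V_\Cb$ is irreducible, nontrivial and orthogonal. So $V_\Cb$ and $\wedge^2V_\Cb$ have no invariants, and $(V_\Cb^*\otimes V_\Cb)^{W_0}$ is spanned by the identity. The derivative in $q$ gives a nonzero multiple of the identity.
\end{proof}

\begin{thm}\label{vanishing}
Let $j\in\{1,2\}$, and let $\mu$ be a Hochschild $j$-cocycle of $G$ that is homogeneous of degree $\nu\ge0$. Then the restriction of $\mu$ to $\cO$ is the coboundary of a cochain with values in $G_\nu$. If $\nu>0$, then $\mu$ itself is the coboundary of a cochain of degree $\nu$.
\end{thm}
\begin{proof}
For $v\in W$, let $G^v$ be the $\cO$-bimodule $G$ in which $f$ acts on the right as $v^{-1}(f)$. Its summand $\cO\partial_{uv}$ is isomorphic to $\cO[u]$. There are three steps.

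\textbf{Step 1.} We treat the restriction to $\cO$. Its class is a sum $\sum_{\ell(u)=\nu}\xi_u$ with $\xi_u\in E^j(u)$, and we set $\xi_u=0$ if $\ell(u)\ne\nu$. The two $G^v$-valued cocycles
\[
\mu(f_1,\dots,f_j)\,\partial_v\qquad\text{and}\qquad\partial_v\,\mu(v^{-1}f_1,\dots,v^{-1}f_j)
\]
are cohomologous. For $j=1$, this follows by applying $\mu$ to $f\partial_v=\partial_vv^{-1}(f)$. For $j=2$, their difference is, up to sign, the coboundary of $f\mapsto\mu(\partial_v,v^{-1}f)-\mu(f,\partial_v)$. Comparing components in $\cO\partial_{uv}$ gives
\[
\xi_u=v\cdot\xi_{v^{-1}uv}\qquad\text{whenever }\ell(u)=\nu\text{ and }\ell(uv)=\ell(u)+\ell(v).
\]
Suppose $\xi_u\ne0$ with $u\ne1$. Then $\bar u\ne1$ by Lemma~\ref{E}, and $\ell(v^{-1}uv)=\nu$ for all such $v$. This contradicts Lemma~\ref{lengths}(2). The class $\xi_1$ is $W$-invariant, so it vanishes by Lemma~\ref{group}. This proves the first claim.

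From now on let $\nu>0$. If $j=1$, we may assume that $\mu$ kills $\cO$. It is then a map of $\cO$-bimodules, so it preserves each $\cO\partial_w$ by Lemma~\ref{E}. Having positive degree, it is zero. It remains to treat $j=2$.

\textbf{Step 2.} We attach cohomology classes to $\mu$. Let $\tilde G$ be the infinitesimal deformation defined by $\mu$, graded with $\deg\ep=-\nu$. By Step 1, $\cO$ lifts to a subalgebra of $\tilde G_0$. Choose homogeneous lifts $\tilde\partial_v$ of the $\partial_v$, and write
\[
\tilde\partial_v\,v^{-1}(f)-f\,\tilde\partial_v=\ep\psi_v(f).
\]
Then $\psi_v:\cO\to G^v$ is a derivation with values in degree $\ell(v)+\nu$. Changing the lift $\tilde\partial_v$ changes $\psi_v$ by an arbitrary inner derivation of this degree. Let $\chi(v,r)\in E^1(r)$ be the class of the component of $\psi_v$ in $\cO\partial_{rv}$. It is zero unless $\ell(rv)=\ell(v)+\nu$. By Lemma~\ref{E}, it is also zero unless $r$ is a reflection.

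Let $w=v_1\cdots v_m$, and put $w_i=v_1\cdots v_{i-1}$. We claim that
\begin{equation}\label{Leibniz}
\chi(w,r)=\sum_{i=1}^mw_i\cdot\chi(v_i,w_i^{-1}rw_i)\qquad\text{if }\ell(rw)=\nu+\sum_i\ell(v_i).
\end{equation}
To see this, commute $f$ through $\tilde\partial_{v_1}\cdots\tilde\partial_{v_m}$ one factor at a time, and take the component in $\cO\partial_{rw}$. The length condition ensures that the products of $\partial$'s contributing to this component are nonzero, so we obtain the right side. If $\ell(w)=\sum\ell(v_i)$, the product $\tilde\partial_{v_1}\cdots\tilde\partial_{v_m}$ is a lift of $\partial_w$, so we also obtain the left side. Otherwise the product lies in $\ep G$, and both sides are zero.

\textbf{Step 3.} We remove the classes $\chi$. Let $r=s_\beta$ with $\beta>0$ and $\ell(r)=\nu$, and let $s'$ be an ascent of $r$. Suppose $s\ne s'$ is a simple reflection with $(\beta,a_s)\le0$. This forces $n\ge2$, so $\langle s,s'\rangle$ is finite. Let $w$ be its longest element. Since $ra_s$ and $ra_{s'}$ are positive, $\ell(rw)=\nu+\ell(w)$. So \eqref{Leibniz} applies to both reduced words $s_1\cdots s_m$ of $w$.

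The root $w_ia_{s_i}$ is a nonnegative combination of $a_s$ and $a_{s'}$, so $(w_i^{-1}\beta,a_{s_i})\le0$. Put $r_i=w_i^{-1}rw_i$. By Lemma~\ref{lengths}(1) and induction, the roots $w_i^{-1}\beta$ are positive, the lengths $\ell(r_i)$ weakly increase, and $\ell(r_is_i)=\ell(r_i)+1$. Thus the $i$th term of \eqref{Leibniz} vanishes as soon as $\ell(r_i)>\nu$. The word beginning with $s'$ therefore gives $\chi(s',r)$. Comparing it with the word beginning with $s$, we find
\begin{equation}\label{ranktwo}
\chi(s',r)=\begin{cases}\chi(s,r)&\text{if }(\beta,a_s)<0,\\ \chi(s,r)+s\cdot\chi(s',r)&\text{if }(\beta,a_s)=0.\end{cases}
\end{equation}
By the first line, $\eta(r):=\chi(s',r)$ does not depend on the ascent $s'$. Set $\eta(r)=0$ if $\ell(r)\ne\nu$. We claim that for $v\in S\cup\Omega$,
\begin{equation}\label{cobound}
\chi(v,r)=\eta(r)-v\cdot\eta(v^{-1}rv)\qquad\text{whenever }\ell(rv)=\ell(v)+\nu.
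\end{equation}
For $v=s\in S$ we have $r\ne s$, and Lemma~\ref{lengths}(1) leaves three cases.
\begin{itemize}
\item If $(\beta,a_s)<0$, then $\ell(r)=\nu$ and $\eta(srs)=0$. So \eqref{cobound} is the definition of $\eta$.
\item If $(\beta,a_s)=0$, then $\ell(r)=\nu$, and \eqref{cobound} is the second line of \eqref{ranktwo}.
\item If $(\beta,a_s)>0$, then $\ell(r)=\nu+2$ and $s$ is an ascent of $srs$. Applying \eqref{Leibniz} to $1=s\cdot s$ gives $\chi(s,r)=-s\cdot\eta(srs)$, as required.
\end{itemize}
For $v=\omega\in\Omega$ we have $\ell(r)=\nu$. Choose an ascent $s$ of $r$, and apply \eqref{Leibniz} to both sides of $s\cdot\omega=\omega\cdot(\omega^{-1}s\omega)$. Since $\chi(\omega,srs)=0$, this gives $\eta(r)=\chi(\omega,r)+\omega\cdot\eta(\omega^{-1}r\omega)$. This proves \eqref{cobound}.

Now choose a derivation $\theta:\cO\to G_\nu$ with class $\sum_r\eta(r)$, and change the lift of $\cO$ by $f\mapsto f+\ep\theta(f)$. This adds $\partial_v\theta(v^{-1}f)-\theta(f)\partial_v$ to $\psi_v(f)$. By \eqref{cobound}, the new classes $\chi(v,r)$ vanish for $v\in S\cup\Omega$. By \eqref{Leibniz}, they vanish for all $v$. We may therefore choose the lifts so that $\tilde\partial_vf=v(f)\tilde\partial_v$.

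Write $\tilde\partial_v\tilde\partial_w=\tilde\partial_{vw}+\ep h$ if the lengths add, and $\tilde\partial_v\tilde\partial_w=\ep h$ otherwise. Then $hf=vw(f)h$ for all $f\in\cO$, so $h\in\cO\partial_{vw}$. But $h$ has degree $\ell(v)+\ell(w)+\nu>\ell(vw)$, so $h=0$. Hence $\tilde G$ is trivial as a graded deformation.
\end{proof}

\subsection{Proof of the main theorem}
We can now state our main result.

\begin{thm}\label{main}
Let $p=(q^{1/2},\underline k)$ be any point of $\cP$. The following are equivalent.
\begin{enumerate}
\item $q$ is not a root of unity.
\item $HH^1(H_p)=0$, and $KS:T_p\cP\to HH^2(H_p)$ is an isomorphism.
\item $\hat H_p$ is the universal formal deformation of $H_p$.
\item $HH^2(H_p)$ is finite-dimensional.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (1)$\Rightarrow$(2) and (4)$\Rightarrow$(1) are Theorem~\ref{KS} and Lemma~\ref{root} below. If (3) holds, then $KS$ is surjective, which gives (4).

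The implication (2)$\Rightarrow$(3) is standard. We recall the argument to show that it requires no information about $HH^3$. Consider a formal deformation over $(B,\mathfrak n)$. Suppose that modulo $\mathfrak n^j$ we have an equivalence with the base change of $\hat H_p$ along some $\rho_j:R\to B/\mathfrak n^j$. Since $R$ is a power series ring, $\rho_j$ lifts modulo $\mathfrak n^{j+1}$, and its lifts form a torsor under $T_p\cP\otimes\mathfrak n^j/\mathfrak n^{j+1}$. Given a lift, the obstruction to extending the equivalence lies in $HH^2(H_p)\otimes\mathfrak n^j/\mathfrak n^{j+1}$. Changing the lift by $v$ changes the obstruction by $KS(v)$. So the equivalence extends for exactly one lift, and existence follows by induction.

Since $HH^1(H_p)=0$, an induction on $j$ shows that every self-equivalence modulo $\mathfrak n^j$ is inner, and therefore extends. So the distinguished lift of $\rho_j$ does not depend on the chosen equivalence. This gives uniqueness.
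\end{proof}

\begin{thm}\label{KS}
If $q$ is not a root of unity, then $HH^1(H_p)=0$ and $KS$ is an isomorphism.
\end{thm}

We prepare for the proof with four lemmas, in which $H=H_p$ and $q$ is not a root of unity. Call an infinitesimal deformation $\tilde H$ of $H$ \emph{filtered} if it is equipped with two structures: an algebra filtration by free $D$-modules $\tilde F_j$ lifting the $F_j$, and a subalgebra $\tO\simeq\cO[\ep]$ of $\tilde F_0$ lifting $\cO$. Each $H_{\tilde p}$ is filtered in this sense.

\begin{lemma}\label{filtered}
Every infinitesimal deformation of $H$ can be made filtered.
\end{lemma}
\begin{proof}
Lift the generators used in the proof of Theorem~\ref{PBW}. There is $\nu\ge0$ such that each of the finitely many relations holds up to an element of $\ep F_\nu$. Lift each basis element $e^xT_w$ to a corresponding word in the lifted generators. The rewriting procedure of Theorem~\ref{PBW} shows that the resulting cocycle satisfies
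\[
\mu(F_i,F_j)\subset F_{i+j+\nu}.
\]
It therefore induces a cocycle of degree $\nu$ on $G$. If $\nu>0$, this is the coboundary of a cochain of degree $\nu$, by Theorem~\ref{vanishing}. Lifting this cochain to $H$ and subtracting its coboundary lowers $\nu$ by one. So we may take $\nu=0$, and put $\tilde F_j=F_j[\ep]$. Since $F_0=G_0$, the first claim of Theorem~\ref{vanishing} provides the lift of $\cO$.
\end{proof}

Let $\tilde H$ be filtered, and put $\tilde K=K[\ep]$. A lift $\tilde T_w\in\tilde F_{\ell(w)}$ of $T_w$ is \emph{adapted} if there is an automorphism $\tilde w$ of $\tO$ with
\[
\tilde T_wf\equiv\tilde w(f)\tilde T_w\pmod{\tilde F_{\ell(w)-1}}\qquad\text{for all }f\in\tO.
\]
We always take $\tilde T_1=1$.

\begin{lemma}\label{intertwiners}
\begin{enumerate}
\item Adapted lifts exist, and $\tilde w$ is unique. The lift $\tilde T_w$ is unique up to left multiplication by $1+\ep\cO$ and addition of $\ep F_{\ell(w)-1}$.
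\item The localization $\tilde H_K=\tilde K\otimes_{\tO}\tilde H$ is an algebra. It has a unique $\tilde K$-basis of elements $\phi_w\in\tilde T_w+\tilde K\tilde F_{\ell(w)-1}$ such that $\phi_wf=\tilde w(f)\phi_w$. The map $w\mapsto\tilde w$ is a group action, and $\phi_v\phi_w\in\tilde K^\times\phi_{vw}$. If $\ell(vw)=\ell(v)+\ell(w)$, then $\phi_v\phi_w\in(1+\ep\cO)\phi_{vw}$.
\item For $s\in S$, the adapted lift can be chosen so that $\tilde T_s=\phi_s+\tilde d_s$ with $\tilde d_s\in\tilde K$. It is then unique up to $\tilde T_s\mapsto(1+\ep f)\tilde T_s+\ep h$ with $f,h\in\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In $\operatorname{gr}\tilde H$, define $\psi_w$ as in Step 2 of Theorem~\ref{vanishing}, now with $\nu=0$. It takes values in the sum of the $\cO[u]$ with $\ell(uw)=\ell(w)$. By parity, no such $u$ is a reflection. By Lemma~\ref{E}, we can change the lift so that only the component $u=1$ remains. Such a lift is adapted. Uniqueness follows because $E^0(u)=0$ for $u\ne1$, and because inner derivations with values in $\cO$ vanish.

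(2) The $\tilde T_w$ form a left $\tO$-basis of $\tilde H$. In this basis, right multiplication by $f\in\tO\setminus\ep\cO$ is triangular with diagonal entries $\tilde w(f)$. It is therefore bijective on $\tilde K\otimes_{\tO}\tilde H$, which gives the Ore condition.

Since $W$ acts faithfully on $\cO$, we can choose $f_0\in\cO$ such that the $v(f_0)$ with $\ell(v)\le\ell(w)$ are distinct. Right multiplication by $f_0$ on $\tilde K\tilde F_{\ell(w)}$ is then diagonalizable, with eigenspaces free of rank one. Right multiplication by any other $f$ preserves these eigenspaces. This gives $\phi_w$.

Modulo $\ep$, the element $\phi_w$ lies in $K^\times[w]$, so it is invertible. The relation $\phi_v\phi_wf=\tilde v\tilde w(f)\phi_v\phi_w$ now forces $\phi_v\phi_w\in\tilde K^\times\phi_{vw}$ and $\tilde v\tilde w=\widetilde{vw}$. If the lengths add, then $\tilde T_v\tilde T_w$ is an adapted lift of $T_{vw}$, and (1) gives the last claim.

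(3) Write $\tilde T_s=\phi_s+\sum_{\omega\in\Omega}h_\omega\tilde T_\omega$ with $h_\omega\in\tilde K$. Since $\tilde T_sf-\tilde s(f)\tilde T_s\in\tilde H$, we have
\begin{equation}\label{pole}
h_\omega\,(\tilde\omega(f)-\tilde s(f))\in\tO\qquad\text{for all }f\in\tO.
\end{equation}
For $\omega\ne1$ we have $h_\omega=\ep h$ with $h\in K$, and \eqref{pole} says that $hI_{\omega s}\subset\cO$. The element $\omega s$ is not in the subgroup generated by reflections. So Lemma~\ref{E} and the normality of $\cO$ give $h\in\cO$, and we may subtract $h_\omega\tilde T_\omega$ from $\tilde T_s$. Uniqueness follows from (1).
\end{proof}

Write $\tilde w=(1+\ep\theta_w)w$, so that $\theta\in Z^1(W,\Der\cO)$. Changing the isomorphism $\tO\simeq\cO[\ep]$ changes $\theta$ by a coboundary. By Lemma~\ref{group}, we may thus assume that $W$ acts on $\tO$ by the standard formula for some lift $\tilde q^{1/2}\in D$ of $q^{1/2}$. We now drop the tilde on $w$, and we form $z_a$ and $g_a$ using $\tilde q$.

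Let $a\in\Sigma$ and $s=s_a$. A \emph{local datum} at $a$ is a pair $(\tilde d,\tilde N)\in\tilde K^2$ that lifts $(d_a,N_a)$ and satisfies
\[
g_a\tilde d\in\tO,\qquad\tilde b:=\tilde N-\tilde d\,s(\tilde d)\in\tO^s.
\]
Two local data are \emph{equivalent} if they are related by a transformation
\begin{equation}\label{gauge}
(\tilde d,\tilde N)\longmapsto\bigl((1+\ep f)\tilde d+\ep h,\ (1+\ep(f+sf))\tilde N\bigr),\qquad f,h\in\cO.
\end{equation}
A local datum is \emph{standard} if it is given by \eqref{dN} for some lifts $\tilde k_a,\tilde k_{2a}\in D$ of $k_a,k_{2a}$, equal if $m_a=1$. Equivalently, $\tilde b=1$ and $g_a\tilde d\in D[z_a]$ has degree less than $m_a$. An element $w\in W$ carries local data at $a$ to local data at $wa$. It carries standard ones to standard ones with the same parameters.

\begin{lemma}\label{transport}
Choose $\tilde T_s$ as in Lemma~\ref{intertwiners}(3), and put $\tilde N_s=\phi_s^2$. Then $(\tilde d_s,\tilde N_s)$ is a local datum at $a_s$, and changing $\tilde T_s$ changes it by \eqref{gauge}. If $wa_s=a_{s'}$, then $w(\tilde d_s,\tilde N_s)$ is equivalent to $(\tilde d_{s'},\tilde N_{s'})$.
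\end{lemma}
\begin{proof}
By \eqref{pole} with $\omega=1$, we have $g_s\tilde d_s\in\tO$. The element $\tilde N_s\in\tilde K$ commutes with $\phi_s$, so it is $s$-invariant. Moreover,
\[
\tilde T_s^2=(\tilde d_s+s\tilde d_s)\tilde T_s+\tilde N_s-\tilde d_s\,s(\tilde d_s).
\]
This lies in $\tilde H$, so its constant term lies in $\tO$. Modulo $\ep$ that term is $1$. Hence we have a local datum, and the transformation rule is immediate.

If $wa_s=a_{s'}$, then $ws=s'w$ has length $\ell(w)+1$. Both $\tilde T_w\tilde T_s$ and $\tilde T_{s'}\tilde T_w$ are adapted lifts of $T_{ws}$, so
\[
\tilde T_w\tilde T_s\in(1+\ep f)\tilde T_{s'}\tilde T_w+\ep F_{\ell(w)}
\]
for some $f\in\cO$. Expand both sides in the basis $\phi_v$, recalling that $\tilde T_w-\phi_w$ involves only those $v$ with $\ell(v)<\ell(w)$. The components along $\phi_{ws}$ and $\phi_w$ give
\[
\phi_w\phi_s=(1+\ep f)\phi_{s'}\phi_w,\qquad w(\tilde d_s)\in(1+\ep f)\tilde d_{s'}+\ep\cO.
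\]
Squaring $\phi_w\phi_s\phi_w^{-1}$ gives $w(\tilde N_s)=(1+\ep(f+s'f))\tilde N_{s'}$.
\end{proof}

\begin{lemma}\label{local}
Suppose the equivalence class of a local datum at $a$ is fixed by $\tau(y)$ for all $y\in Y$ orthogonal to $\bar a$. Then it contains exactly one standard datum.
\end{lemma}
\begin{proof}
We drop the subscript $a$. Let $d^0$ be given by \eqref{dN} with $\tilde q$ and the undeformed $\underline k$. Write $\tilde d=d^0+\ep\dot d$ and $\tilde b=1+\ep\dot b$. This identifies the set of equivalence classes with the cokernel of
\[
\cO^2\longrightarrow g^{-1}\cO\oplus\cO^s,\qquad(f,h)\longmapsto\bigl(fd+h,\ f+sf-h\,s(d)-d\,s(h)\bigr).
\]
This map respects the grading by $X/\Zb\bar a$. The translations orthogonal to $\bar a$ act on the component $x$ by the character $y\mapsto q^{-(x,y)}$. This character is nontrivial unless $x\in\Zb\bar a$, because $\bar a$ is primitive. So our class comes from the component $0$. We may therefore assume that
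\[
L:=g\tilde d\in D[z^{\pm1}],\qquad \tilde b\in D[\zeta],\quad\text{where }\zeta=z+z^{-1}.
\]

The product $g\,s(g)$ equals $2-\zeta$ if $m=1$, and $4-\zeta^2$ if $m=2$. Call a polynomial in $\zeta$ \emph{normalized} if it has degree $m$ and leading coefficient $-1$. Consider
\begin{equation}\label{P}
P:=g\,s(g)\,\tilde N=g\,s(g)\,\tilde b+L\,s(L)\in D[\zeta].
\end{equation}
If $L$ is a polynomial in $z$ of degree less than $m$, then $L\,s(L)$ has degree less than $m$ in $\zeta$. Hence $P$ is normalized for a standard datum, and it is always normalized modulo $\ep$.

By division with remainder, there is $F\in\Cb[\zeta]$ such that $(1-\ep F)P$ is normalized. Apply \eqref{gauge} with $f=-F/2$ and $h=0$. Then apply it with $f=0$ and a suitable $h\in\Cb[z^{\pm1}]$ to make $L$ a polynomial of degree less than $m$. This second step does not change $P$. Now \eqref{P} shows that $g\,s(g)\,\tilde b$ is normalized. So $\tilde b=1$, and the datum is standard.

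Suppose finally that two standard data are related by \eqref{gauge}. Both polynomials $P$ are normalized, so $f+sf=0$. Then $f=\frac12(f-sf)\in g\cO$. The two polynomials $L$ are thus congruent modulo $g$, and so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KS}]
There are two steps.

\textbf{Step 1.} We show that $KS$ is surjective. Let $\tilde H$ be an infinitesimal deformation of $H$. Make it filtered, and let $\tilde q$ be as above. By Lemma~\ref{transport}, the class of $(\tilde d_s,\tilde N_s)$ is fixed by the stabilizer of $a_s$. By Lemma~\ref{local}, we can choose each $\tilde T_s$ so that its local datum is standard. The same two lemmas show that $W$-conjugate simple roots receive the same parameters. We obtain a point $\tilde p\in\cP(D)$, and we claim that $\tilde H$ is equivalent to $H':=H_{\tilde p}$.

Let $\phi'_w\in H'_K$ be the elements attached to the adapted lifts $T_w\in H'$. Then $T_s=\phi'_s+\tilde d_s$ and $(\phi_s')^2=\tilde N_s$ in $H'_K$. Write
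\[
\phi_v\phi_w=N(v,w)\phi_{vw},\qquad\phi'_v\phi'_w=N'(v,w)\phi'_{vw}.
\]
Both $N$ and $N'$ are $2$-cocycles of $W$ with values in $\tilde K^\times$, and they agree modulo $\ep$. So $N/N'=1+\ep c$ with $c\in Z^2(W,K)$. We have $c(s,s)=0$ for $s\in S$. By Lemma~\ref{intertwiners}(2), we also have $c(v,w)\in\cO$ whenever the lengths of $v$ and $w$ add.

Let $\bar c$ be the image of $c$ in $Z^2(W,K/\cO)$. If $\ell(sw)>\ell(w)$, the cocycle identity for $(s,s,w)$ gives $\bar c(s,sw)=0$. Hence $\bar c(v,\cdot)=0$ for all $v\in S\cup\Omega$. By the cocycle identity again, the set of $v$ with $\bar c(v,\cdot)=0$ is closed under products. Thus $c$ takes values in $\cO$.

By Lemma~\ref{group}, there are $f_w\in\cO$ with $c(v,w)+f_v+v(f_w)-f_{vw}=0$. Therefore $\phi'_w\mapsto(1+\ep f_w)\phi_w$ defines a $\tilde K$-linear algebra isomorphism $H'_K\to\tilde H_K$ that reduces to the identity. It sends $\Omega$ into $\tilde H$. Since $c(1,1)=c(s,s)=0$, we have $f_s+sf_s=0$. So $f_s\in g_s\cO$, and $T_s$ is sent to
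\[
(1+\ep f_s)\phi_s+\tilde d_s=(1+\ep f_s)\tilde T_s-\ep f_sd_s\in\tilde H.
\]
We get a homomorphism $H'\to\tilde H$ that reduces to the identity, and this is an equivalence.

\textbf{Step 2.} Let $\Psi:H[\ep]\to H_{\tilde p}$ be an equivalence. We show that $\tilde p=p$ and that $\Psi$ is inner. The first statement gives the injectivity of $KS$, and the second gives $HH^1(H)=0$. We are free to compose $\Psi$ with conjugations by elements of $1+\ep H$.

Using the PBW bases, write $\Psi=1+\ep\psi$. The coboundary of $\psi$ is, up to sign, the cocycle of $H_{\tilde p}$. That cocycle maps $F_i\otimes F_j$ to $F_{i+j}$ and vanishes on $\cO\otimes\cO$. As $H$ is finitely generated, there is $\nu\ge0$ with $\psi(F_j)\subset F_{j+\nu}$ for all $j$. If $\nu>0$, then $\psi$ induces a derivation of $G$ of degree $\nu$. This derivation is inner by Theorem~\ref{vanishing}, so a conjugation lowers $\nu$. We may thus assume that $\nu=0$.

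Now $\psi|_\cO$ is a derivation with values in $F_0=\bigoplus_\omega\cO\omega$. Since $E^1(\omega)=0$ for $\omega\ne1$, a further conjugation makes it a derivation $\theta$ of $\cO$. The $\Psi(T_w)$ are then adapted lifts, so $1+\ep\theta$ intertwines the actions of $W$ defined by $q$ and by $\tilde q$. Lemma~\ref{group} gives $\tilde q=q$, and then $\theta=0$.

The local datum of $\Psi(T_s)$ is the standard one with parameters $\underline k$. By Lemma~\ref{transport}, it is equivalent to the local datum of $T_s\in H_{\tilde p}$. So Lemma~\ref{local} gives $\tilde p=p$.

Finally, Lemma~\ref{intertwiners} gives $\Psi(\phi_w)=(1+\ep f_w)\phi_w$ with $f_w\in\cO$. Since $\Psi$ is multiplicative, $w\mapsto f_w$ is a $1$-cocycle. By Lemma~\ref{group}, $f_w=f-w(f)$ for some $f\in\cO$. Hence $\Psi$ is conjugation by $1+\ep f$.
\end{proof}

The last lemma completes the proof of Theorem~\ref{main}.

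\begin{lemma}\label{root}
If $q$ is a root of unity, then $HH^2(H_p)$ is infinite-dimensional.
\end{lemma}
\begin{proof}
Let $l$ be the order of $q$. The infinite-dimensional algebra $Z=\Cb[lX]^{W_0}$ is central in $H_p$. Let $\mu$ be the cocycle of $H_{\tilde p}$, where $\tilde q=q(1+\ep)$ and $\underline k$ is undeformed. We show that $f\mu$ is not a coboundary for any nonzero $f\in Z$.

Choose $x\in X$ and $y\in Y$ with $(x,y)\ne0$, and put $h_0=\sum_{x'\in W_0x}e^{lx'}\in Z$. By \eqref{DL}, $H_{\tilde p}$ embeds in the crossed product $K[\ep]\rtimes W$ formed with $\tilde q$. The commutator with $h_0$ in this crossed product is $\ep$ times a derivation $\Delta$ of $K\rtimes W$. It satisfies $\Delta(h)=\mu(h_0,h)-\mu(h,h_0)$ for $h\in H_p$, and
\[
\Delta([\tau(ly')])=l^2\sum_{x'\in W_0x}(x',y')\,e^{lx'}[\tau(ly')]\qquad\text{for }y'\in Y.
\]
In particular, $\Delta$ does not kill the central element $\sum_{y'\in W_0y}[\tau(ly')]$ of $K\rtimes W$.

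If $f\mu$ were the coboundary of $\psi$, we would have $f\Delta=[\psi(h_0),\cdot\,]$ on $H_p$, and hence on its localization $K\rtimes W$. But an inner derivation kills the center, so this is impossible.
\end{proof}

\subsection{Consequences in type $(C_n^\vee,C_n)$}
We end by translating Theorem~\ref{main} into the parameters of \cite{Sa,Gr}. The main theorem of \cite{Gr} is the case $\underline\kappa=\underline1$ of the next statement.

\begin{cor}\label{Sahi}
Let $q$ and $\underline\kappa=(t_0,u_0,t_n,u_n,t)$ be nonzero complex numbers with chosen square roots, where $t$ is omitted if $n=1$. Suppose $q$ is not a root of unity. Then the second Hochschild cohomology of Sahi's algebra $H_{q,\underline\kappa}$ has dimension $6$ if $n\ge2$, and dimension $5$ if $n=1$. Its universal formal deformation is obtained by varying $q$ and the numbers $c^{1/2}-c^{-1/2}$ for $c$ in $\underline\kappa$. Varying $q$ and $\underline\kappa$ themselves gives the universal deformation if and only if no entry of $\underline\kappa$ equals $-1$.
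\end{cor}
\begin{proof}
The derivative of $c^{1/2}-c^{-1/2}$ with respect to $c^{1/2}$ is $1+c^{-1}$. So the map from Sahi's parameter space to $\cP$ is \'etale exactly where no entry equals $-1$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{gldim}
In any type, $H_p$ has infinite global dimension if $t_s=-1$ for some $s\in S$. Indeed, $J=T_s-t_s^{1/2}$ then satisfies $J^2=0$, and $H_p$ is free over $\Cb[J]$. A module of finite projective dimension is therefore free over $\Cb[J]$, so $\ker J=\operatorname{im}J$ on it. On the module $\cO$ defined by \eqref{DL}, the operator $J$ kills $1$. However, its image lies in the ideal generated by the non-unit $g_s(t_s^{1/2}-d_s)$.
\end{remark}

\begin{remark}
In type $(C_n^\vee,C_n)$, Theorem~\ref{main} holds over any algebraically closed field $\Bbbk$ of characteristic different from $2$, even if the characteristic divides $|W_0|$. Apart from division by $2$, the characteristic enters only in Lemmas~\ref{group} and~\ref{root}. In the latter, $l$ is invertible in $\Bbbk$, and we take $x=y$ to be a standard basis vector.

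In Lemma~\ref{group}, the equality $H^i(W,\cO\otimes M)=H^i(W,M)$ is unchanged. Write $W=W'\rtimes S_n$ with $W'=\tau(Y)\rtimes\{\pm1\}^n$. Then $H^i(W',M)=(\wedge^i\Bbbk^n\otimes M)^{\{\pm1\}^n}$. It follows that $H^i(W,\Bbbk)=H^i(S_n,\Bbbk)$. This vanishes for $i=1,2$, because the abelianization and the Schur multiplier of $S_n$ are $2$-groups. It also follows that $\Bbbk^n$ and $\wedge^2\Bbbk^n$ have no invariants, and that $H^1(W,\Bbbk^n)$ is the line of $S_n$-invariant diagonal matrices.
\end{remark}

\end{document}
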